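\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Discreteness of $F$-jumping numbers by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede proved that the $F$-jumping numbers of $\tau_b(R;\Delta,\fa^t)$
have no limit points when $R$ is a normal domain essentially of finite
type over an $F$-finite field and $K_R+\Delta$ is $\RR$-Cartier. We give
a short proof directly from the definition of the test ideal. The
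elements of the test ideal that lie in one fixed Riemann--Roch space
generate a nonzero compatible ideal. By minimality they generate the
whole test ideal. No earlier result about test ideals is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a normal domain essentially of finite type over an $F$-finite
field $k$ of characteristic $p>0$. Let $Q$ be its fraction field and
$X=\Spec R$. Let $\Delta\ge0$ be an $\RR$-divisor on $X$, and let
$\fa\subseteq R$ be a nonzero ideal. Throughout, $q=p^e$ with $e\ge1$.

For real $t\ge0$, call an ideal $J\subseteq R$ \emph{$t$-compatible} if
\[
 \phi\bigl(F^e_*(\fa^{\lceil t(q-1)\rceil}J)\bigr)\subseteq J
 \quad\text{for all $e$ and all }
 \phi\in\Hom_R\bigl(F^e_*R(\lceil (q-1)\Delta\rceil),R\bigr).
\]
(Allowing $e=0$ would add no condition.) The \emph{big test ideal}
$\tau_t=\tau_b(R;\Delta,\fa^t)$ is by definition the smallest nonzero
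$t$-compatible ideal. If $s\le t$, then every $s$-compatible ideal is
$t$-compatible, so $\tau_s\supseteq\tau_t$. A number $t>0$ is an
\emph{$F$-jumping number} if $\tau_s\ne\tau_t$ for all $0\le s<t$.

\begin{theorem}
Suppose that $K_X+\Delta$ is $\RR$-Cartier, that is, a real linear
combination of Cartier divisors. For every integer $M\ge1$ there is a
finite-dimensional $k$-subspace $V\subseteq Q$ such that
\[
 \tau_t=(\tau_t\cap V)R\qquad\text{for all }t\in[0,M].
\]
There are fewer than $\dim_kV$ $F$-jumping numbers in $(0,M]$. In
particular, the $F$-jumping numbers have no limit points.
\end{theorem}

The last assertion is the main theorem of \cite{Sch}, in full
generality. The conditions $\Delta\ge0$ and $\fa\ne0$ are part of the
definition of the test ideal there, and the usual extensions of that
definition cause no difficulty. For non-effective $\Delta$ one sets
$\tau_t=f^{-1}\tau_b(R;\Delta+\Div f,\fa^t)$ with $\Delta+\Div f\ge0$,
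so the jumping numbers are those of an effective divisor. For $\fa=0$
one has $\tau_t=0$ for all $t>0$.

\subsection*{Previous proofs}
Blickle, Musta\c{t}\u{a} and Smith \cite{BMS} treated regular $R$ with
$\Delta=0$, by bounding the degrees of generators of test ideals in a
polynomial ring. Blickle, Schwede, Takagi and Zhang \cite{BSTZ} used
$F$-adjunction to treat $\QQ$-Cartier $K_X+\Delta$ of index prime to
$p$. Blickle \cite{Bli} gave an elementary proof for gauge bounded
Cartier algebras over rings of finite type, based on a contraction
estimate of Anderson \cite{And}.

The simplest earlier proof of the full theorem that we know is Schwede's
reduction \cite{Sch} to Blickle's result. It has five stages:
\begin{enumerate}
\item pass to an affine cover and choose an auxiliary boundary of index
prime to $p$;
\item use a Skoda-type theorem to make the difference of the two
boundaries a positive combination of principal divisors;
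\item use test elements to trade these divisors for real powers of
principal ideals;
\item descend to a ring of finite type, using \cite{BSTZ};
\item show that the resulting Cartier algebra is gauge bounded, and
apply the discreteness theorem of \cite{Bli}.
\end{enumerate}

Later work goes further in other directions, but is stated for
$\QQ$-divisors. The papers \cite{STZ,ST} prove discreteness and
rationality for $\QQ$-Cartier $K_X+\Delta$ of any index, and \cite{ST}
does so for all ideals in $F$-finite normal domains. The papers
\cite{CEMS,GS} weaken the $\QQ$-Cartier hypothesis to finite generation
conditions on the anticanonical algebra. Both deduce discreteness from
global generation of twisted test ideals on a projective variety. In
\cite{GS}, the closest to our setting, global generation comes from
Fujita vanishing and Castelnuovo--Mumford regularity.

\subsection*{What is new}
The contribution is the proof, which needs none of the stages (1)--(5)
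and no vanishing theorem. We count poles to find a Riemann--Roch space
$V$ such that the operation $J\mapsto(J\cap V)R$ preserves
$t$-compatibility. The minimality of $\tau_t$ then gives the theorem.
The triple $(R,\Delta,\fa)$ is never modified, no map is iterated, and
no formula for $\tau_t$ is needed. The index of $K_X+\Delta$ plays no
role, so irrational coefficients cost nothing extra.

Beyond basic facts about normal varieties, the only input is duality for
the Frobenius morphism. This is what relates $K_X$ to the maps $\phi$,
and \cite{Sch} uses it as well. Section~\ref{sec:more} shows that even
the existence of $\tau_t$ follows from the same argument.

Two ideas are borrowed. Detecting test ideals in a finite-dimensional
space is the strategy of \cite{BMS,Bli}, and \cite{CEMS,GS} take that
space to be a space of global sections. A space of forms with bounded
poles that is stable under twisted Cartier operators appears in Speyer's
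proof of Christol's theorem (see \cite{Bri}). It is a geometric
counterpart of Anderson's estimate.

\section{Notation and duality}

Write $R=S^{-1}A$ for a subalgebra $A=k[x_1,\dots,x_n]\subseteq R$. Let
$Y$ be the normalization of a projective closure of $\Spec A$. It is a
normal projective variety over $k$ with function field $Q$. Since $R$ is
normal, it is also a localization of the normalization of $A$. So the
prime divisors of $X$ are among those of $Y$, with the same local rings.

For an $\RR$-divisor $E$ on $X$ and an integral Weil divisor $B$ on $Y$,
put
\begin{align*}
 R(E)&=\{f\in Q^\times:\Div_Xf+E\ge0\}\cup\{0\},\\
 L(B)&=\{f\in Q^\times:\Div_Yf+B\ge0\}\cup\{0\}.
\end{align*}
Then $R(E)$ is a nonzero finitely generated $R$-module, and
$L(B)=H^0(Y,\cO_Y(B))$ is a finite-dimensional $k$-space. We have
$L(B)L(B')\subseteq L(B+B')$. Any finite subset of $Q$ lies in $L(B)$
for all sufficiently large $B$.

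Fix a canonical divisor $K$ on $Y$ and put $\omega=\cO_Y(K)$. We take
$K_X=K|_X$; any other choice differs from this one by a Cartier divisor.
Since $k$ is $F$-finite, duality for the finite morphism $F^e$ gives an
isomorphism of $F^e_*\cO_Y$-modules
\[
 \mathcal{H}om_{\cO_Y}(F^e_*\omega,\omega)\cong F^e_*\cO_Y
\]
(see for example \cite[\S2.1]{GS}). The \emph{trace map} $T_e$ is the
homomorphism corresponding to $1$. At the generic point it is an
additive map $T_e\colon Q\to Q$ with $T_e(f^qz)=fT_e(z)$. On stalks, the
isomorphism says the following.
\begin{itemize}
\item[(D1)] Every $Q$-linear map $F^e_*Q\to Q$ is $z\mapsto T_e(uz)$ for
a unique $u\in Q$.
\item[(D2)] For $u\in Q$ and a prime divisor $P$ of $Y$ with valuation
$v_P$, we have $T_e(u\,\omega_P)\subseteq\omega_P$ if and only if
$v_P(u)\ge0$.
\end{itemize}

\section{The proof}

Assume that $D=K_X+\Delta$ is $\RR$-Cartier, fix $M$, and consider the
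fractional ideals
\[
 N_{e,t}=\fa^{\lceil t(q-1)\rceil}\,R\bigl(-(q-1)D\bigr).
\]
The first lemma is a standard reformulation of duality.

\begin{lemma}\label{lem:trace}
\textup{(a)} $T_e\bigl(L(K+qH)\bigr)\subseteq L(K+H)$ for every integral
divisor $H$ on $Y$.

\textup{(b)} An ideal $J$ is $t$-compatible if and only if
$T_e(N_{e,t}J)\subseteq J$ for all $e$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer at $P$. Since $\pi^jT_e(z)=T_e(\pi^{qj}z)$,
property (D2) gives, for all integers $i$ and $j$,
\begin{equation}\label{eq:local}
 T_e(u\,\pi^{-i}\omega_P)\subseteq\pi^{-j}\omega_P
 \iff v_P(u)\ge i-qj.
\end{equation}
For (a), apply this at each $P$ with $u=1$, with $j$ the coefficient of
$P$ in $H$, and with $i=qj$.

For (b), put $E=\lceil(q-1)\Delta\rceil$. Any $R$-linear map
$F^e_*R(E)\to R$ extends to $F^e_*Q$, so it has the form
$z\mapsto T_e(uz)$ by (D1). As $R$ is normal, whether a map of this form
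sends $R(E)$ into $R$ can be checked at the prime divisors $P$ of $X$.
Apply \eqref{eq:local} with $i$ and $j$ the coefficients of $P$ in
$E-K_X$ and $-K_X$. The condition becomes $u\in R(-E-(q-1)K_X)$. This
module equals $R(-(q-1)D)$, because $E+(q-1)K_X=\lceil(q-1)D\rceil$.
\end{proof}

\begin{lemma}\label{lem:poles}
There is an integral divisor $H$ on $Y$ such that, for all $e$ and all
$t\in[0,M]$, the module $N_{e,t}$ is generated over the subring
$R^q=\{f^q:f\in R\}$ by elements of $L((q-1)H)$. Every larger divisor
has the same property.
\end{lemma}

\begin{proof}
Write $D=\sum_{i=1}^r d_iD_i$ with each $D_i$ Cartier. Replacing $D_i$
by a positive or negative integer multiple, we may assume $0\le d_i\le1$.
Put $m=q-1$. Since the $D_i$ are Cartier,
\begin{equation}\label{eq:product}
 N_{e,t}=\fa^{\lceil tm\rceil}\cdot R(-C)\cdot
 \prod_{i=1}^rR(-D_i)^{\lfloor md_i\rfloor},
 \qquad
 C=\Bigl\lceil\,\sum_i\bigl(md_i-\lfloor md_i\rfloor\bigr)D_i\Bigr\rceil.
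\end{equation}
The divisor $C$ belongs to
$\mathcal C=\{\lceil\sum_i s_iD_i\rceil:0\le s_i\le1\}$. This set is
finite, since its members have bounded integer coefficients on a fixed
finite set of prime divisors. Choose $H_0\ge0$ so that $L(H_0)$ contains
$x_1,\dots,x_n$ and finite generating sets of $\fa$, of each $R(-D_i)$,
and of each $R(-C)$ with $C\in\mathcal C$.

By \eqref{eq:product}, $N_{e,t}$ is generated over $R$ by products of at
most $Mm+1+rm$ elements of $L(H_0)$. In turn, $R$ is generated over
$R^q$ by the monomials $\lambda x_1^{\alpha_1}\cdots x_n^{\alpha_n}$
with $\lambda\in k$ and $0\le\alpha_j\le m$. Indeed, these generate $A$
over $A^q$, and $a/s=(1/s)^q\,as^{q-1}$ for $a\in A$ and $s\in S$. The
monomials lie in $L(nmH_0)$. Since $m\ge1$, the divisor
$H=(M+r+n+1)H_0$ works, as does any larger one.
\end{proof}

\begin{lemma}\label{lem:key}
Let $H$ be as in Lemma~\ref{lem:poles}, let $V=L(K+H)$, and let
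$t\in[0,M]$. If $J$ is $t$-compatible, then so is $(J\cap V)R$.
\end{lemma}

\begin{proof}
Let $g\in N_{e,t}\cap L((q-1)H)$ and $w\in J\cap V$. Then
\[
 gw\in L\bigl((q-1)H\bigr)\,L(K+H)\subseteq L(K+qH).
\]
So $T_e(gw)$ lies in $V$ by Lemma~\ref{lem:trace}(a), and in $J$ by
Lemma~\ref{lem:trace}(b). By Lemma~\ref{lem:poles}, every element of
$N_{e,t}\cdot(J\cap V)R$ is a sum of terms $f^qgw$ with $f\in R$ and
$g,w$ as above. Since
\[
 T_e(f^qgw)=f\,T_e(gw)\in(J\cap V)R,
\]
the ideal $(J\cap V)R$ is $t$-compatible by Lemma~\ref{lem:trace}(b).
\end{proof}

\begin{proof}[Proof of the Theorem]
Take $H$ as in Lemma~\ref{lem:poles}, large enough that $V=L(K+H)$
contains a nonzero element of $\tau_M$. Let $t\in[0,M]$. The ideal
$(\tau_t\cap V)R\subseteq\tau_t$ is nonzero because
$\tau_t\supseteq\tau_M$, and it is $t$-compatible by
Lemma~\ref{lem:key}. By minimality it equals $\tau_t$.

If $t_1<\dots<t_\ell$ are $F$-jumping numbers in $(0,M]$, then
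$\tau_0\supsetneq\tau_{t_1}\supsetneq\dots\supsetneq\tau_{t_\ell}\ne0$.
Each of these ideals is generated by its intersection with $V$, so
\[
 V\supseteq\tau_0\cap V\supsetneq\tau_{t_1}\cap V\supsetneq\dots
 \supsetneq\tau_{t_\ell}\cap V\ne0 .
\]
These are $k$-subspaces, and therefore $\ell<\dim_kV$.
\end{proof}

\section{Complements}\label{sec:more}

The proof is complete. Like the statement of the theorem, it takes for
granted that a smallest nonzero $t$-compatible ideal exists. The same
lemmas prove this as well, much as gauges do in \cite{Bli}. They also
give a choice of $V$ that requires no knowledge of $\tau_M$.

\begin{proposition}
Choose $H_0$ as in the proof of Lemma~\ref{lem:poles}, and large enough
that $K+H_0\ge0$. Put $H=(M+r+n+1)H_0$ and $V=L(K+2H)$. Then for every
$t\in[0,M]$ a smallest nonzero $t$-compatible ideal exists, and it is
generated by elements of $V$.
\end{proposition}

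\begin{proof}
We first show that $J\cap V\ne0$ for every nonzero $t$-compatible ideal
$J$. Choose $0\ne c\in J\cap A$, and choose $q$ so that $c$ is a
polynomial of degree at most $q$ in the $x_j$. Then
$c\in L(qH)\subseteq L(K+(q+1)H)$. For $g\in N_{e,t}\cap L((q-1)H)$ we
get $gc\in L(K+2qH)$, so $T_e(gc)\in J\cap V$ by Lemma~\ref{lem:trace}.
The elements $gc$ generate the nonzero fractional ideal $cN_{e,t}$ over
$R^q$, so they span $Q$ over $Q^q$. As $T_e\ne0$, some $T_e(gc)$ is
nonzero.

The ideal $R$ is $t$-compatible, so we may choose a nonzero
$t$-compatible $J$ with $\dim_k(J\cap V)$ minimal. If $J'$ is any
nonzero $t$-compatible ideal, then so is $J\cap J'$, and minimality
gives $J\cap V\subseteq J'$. Thus $(J\cap V)R$ lies in every nonzero
$t$-compatible ideal. It is nonzero by the first paragraph, and it is
$t$-compatible by Lemma~\ref{lem:key} applied to $2H$.
\end{proof}

Consequently the number of $F$-jumping numbers in $(0,M]$ is less than
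\[
 \dim_k L\bigl(K+2(M+r+n+1)H_0\bigr).
\]
The divisor $H_0$ depends neither on $M$ nor on the coefficients $d_i$.
So this one bound holds for all $\Delta\ge0$ with
$K_X+\Delta\in\sum_i[0,1]\,D_i$.

\begin{remark}
The $\RR$-Cartier hypothesis was used only to generate $R(-mD)$ by
products of $O(m)$ elements of a fixed finite set. This is also possible
when the $R$-algebra $\bigoplus_{m\ge0}R(-mD)$ is finitely generated:
use its homogeneous generators of positive degree. So the same proof
gives the discreteness theorem of \cite{CEMS} for rings essentially of
finite type over $k$.
\end{remark}

\begin{thebibliography}{CEMS}

\bibitem[And]{And}
G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$},
J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[Bli]{Bli}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps},
J. Algebraic Geom. \textbf{22} (2013), 49--83; arXiv:0912.2255.

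\bibitem[BMS]{BMS}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E. Smith, \emph{Discreteness and
rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008),
43--61.

\bibitem[BSTZ]{BSTZ}
M.~Blickle, K.~Schwede, S.~Takagi and W.~Zhang, \emph{Discreteness and
rationality of $F$-jumping numbers on singular varieties}, Math. Ann.
\textbf{347} (2010), 917--949.

\bibitem[Bri]{Bri}
A.~Bridy, \emph{Automatic sequences and curves over finite fields},
Algebra Number Theory \textbf{11} (2017), 685--712; arXiv:1604.08241.

\bibitem[CEMS]{CEMS}
A.~Chiecchio, F.~Enescu, L.~E. Miller and K.~Schwede, \emph{Test ideals
in rings with finitely generated anti-canonical algebras}, J. Inst.
Math. Jussieu \textbf{17} (2018), 171--206; corrected version
arXiv:1412.6453.

\bibitem[GS]{GS}
P.~Graf and K.~Schwede, \emph{Discreteness of $F$-jumping numbers at
isolated non-$\QQ$-Gorenstein points}, Proc. Amer. Math. Soc.
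\textbf{146} (2018), 473--487; arXiv:1605.03825.

\bibitem[Sch]{Sch}
K.~Schwede, \emph{A note on discreteness of $F$-jumping numbers},
Proc. Amer. Math. Soc. \textbf{139} (2011), 3895--3901; arXiv:1004.1377.

\bibitem[ST]{ST}
K.~Schwede and K.~Tucker, \emph{Test ideals of non-principal ideals:
computations, jumping numbers, alterations and division theorems},
J. Math. Pures Appl. \textbf{102} (2014), 891--929; arXiv:1212.6956.

\bibitem[STZ]{STZ}
K.~Schwede, K.~Tucker and W.~Zhang, \emph{Test ideals via a single
alteration and discreteness and rationality of $F$-jumping numbers},
Math. Res. Lett. \textbf{19} (2012), 191--197; arXiv:1107.4059.

\end{thebibliography}

\end{document}
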